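\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sMexp}{\mathcal{M}_{\mathrm{exp}}}
\newcommand{\im}{\mathrm{i}}

\title{One Triangular Matrix: A Short Proof that Silhouettes Identify Low-Rank Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finitely many one-dimensional projections do not determine a general measure on the plane, but they can determine a structured one.
Vandermeulen recently proved that a sum of $k$ product measures, whose signed factors have exponential moments, is determined among such sums by $2k$ projections with slopes in geometric progression.
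This note gives a short proof of that theorem in full generality.
If two distinct measures had the same projections, sampling the Fourier transform of their difference on a suitable grid would produce a triangular matrix of order $2k+1$ with no zero on its diagonal, although every such matrix has rank at most $2k$.
The only analytic inputs are the uniqueness theorem for Fourier transforms and the isolation of zeros of a holomorphic function of one variable.
The same matrix yields the version for nonnegative measures and the weak$^*$ homeomorphism theorem, each in one paragraph.
\end{abstract}

\section{Introduction}

Reconstruction from projections is a basic problem in probability, statistics, and tomography.
The Cram\'er--Wold theorem \cite{cw36} recovers a measure from all of its one-dimensional projections, and under a tail condition any infinite set of distinct lines suffices in the plane \cite{renyi52,gilbert55}.
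Recovery from finitely many projections requires a structural assumption.
Vandermeulen \cite{v26} studied the assumption of \emph{rank at most $k$}, namely
\begin{equation}\label{eqn:model}
    \mu=\sum_{i=1}^k \mu_{i,1}\times\mu_{i,2}
\end{equation}
for finite signed measures $\mu_{i,j}$ on $\R$.
The central theorem of that paper says that, when the factors have exponential moments, $\mu$ is identified by $2k$ explicit projections, which together are called its \emph{silhouette}.

The proof in \cite[Section~9]{v26} has four main steps.
\begin{enumerate}
    \item Minimal representations \eqref{eqn:model} are characterized by linear independence of the factors.
    \item A nested induction shows that the Laplace transforms of $k$ linearly independent measures, evaluated along a geometric progression near zero, form an invertible matrix.
    \item A further induction uses this invertibility to complete a matrix of rank $k$, and thereby recovers one new projection at a time. Measures of smaller rank are treated afterward.
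    \item Gilbert's theorem \cite{gilbert55}, extended to signed measures, recovers $\mu$ from the resulting infinite family of projections.
\end{enumerate}

The proof given here retains one idea from \cite{v26}: sampling a transform on a geometric grid gives a matrix of low rank.
It applies that idea to the difference $\nu$ of the two competing measures.
The Fourier transform of $\nu$ vanishes on the first $2k$ lines of a sequence $y=cq^mx$, $m=0,1,2,\ldots$.
If $\nu\ne0$, there is a first line in the sequence on which it does not vanish identically.
Place the diagonal of a $(2k+1)\times(2k+1)$ grid on that line.
All grid points on one side of the diagonal then lie on the $2k$ preceding lines, so the sampled matrix is triangular.
On a small enough grid its diagonal entries are nonzero, which is impossible for a sum of $2k$ products.

In this argument the first three steps above are absent, and the fourth is replaced by two sentences.
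Invertibility is read off from a pattern of zeros, so neither linear independence of the factors nor the exact rank of either measure plays any role.
Section~\ref{sec:proofs-injectivity} contains the whole proof, which invokes no result of \cite{v26}.

\section{Main Theorems}\label{sec:main}

The three results in this section are due to Vandermeulen.
They have the same hypotheses, conclusions, and numbers as in \cite{v26}; the contribution of this note lies in their proofs.

\subsection{Notation and Definitions}

Write $\sM(\R^d)$ for the finite signed Borel measures on $\R^d$, $|\mu|$ for the variation of $\mu$, and $\|\mu\|\triangleq|\mu|(\R^d)$.
The linear subspace $\sMexp(\R^d)$ consists of those $\mu$ for which
\[
    \int e^{\langle w,z\rangle}\,d|\mu|(z)<\infty
    \qquad\text{for all $w$ in some neighborhood of $0$.}
\]
For $v\in\R^2$, the image of $\mu\in\sM(\R^2)$ under $\pi_v(z)\triangleq\langle v,z\rangle$ is denoted $\pi_v\#\mu$.

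Throughout, $k$ is a positive integer and $a,b_1,b_2$ are nonzero real numbers with $|a|\ne1$.
The \emph{silhouette operator} is the linear map $V:\sM(\R^2)\to\sM(\R)^{2k}$ that sends $\mu$ to the tuple of measures $\pi_v\#\mu$, where $v$ runs over the $2k$ vectors
\begin{equation}\label{eqn:directions}
    [a^mb_1,b_2]^\top\quad(1\le m\le k),
    \qquad
    [b_1,a^mb_2]^\top\quad(0\le m\le k-1).
\end{equation}

\subsection{Injectivity}

\begin{theorem}\label{thm:main}
    Suppose that
    \[
        \mu=\sum_{i=1}^k\mu_{i,1}\times\mu_{i,2}
        \qquad\text{and}\qquad
        \mu'=\sum_{i=1}^k\mu'_{i,1}\times\mu'_{i,2},
    \]
    with every factor in $\sMexp(\R)$. If $V(\mu)=V(\mu')$, then $\mu=\mu'$.
\end{theorem}

The factors may be signed, linearly dependent, or zero, and $a$ may be negative.
For nonnegative factors, only one of the two measures needs a tail condition.

\begin{corollary}\label{cor:positive}
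    Theorem~\ref{thm:main} also holds when all factors are finite nonnegative measures and only the factors of $\mu$ are assumed to lie in $\sMexp(\R)$.
\end{corollary}

Both statements are proved in Section~\ref{sec:proofs-injectivity}.

\subsection{Continuity of the Inverse}

For compact $K\subset\R^2$, the space $\sM(K)$ of finite signed measures carried by $K$ is given its weak$^*$ topology as the dual of $C(K)$.
Likewise, $\sM(\R)$ is the dual of $C_0(\R)$, and $\sM(\R)^{2k}$ is given the product of the weak$^*$ topologies.

\begin{theorem}\label{thm:homeo}
    Let $K_1,K_2\subset\R$ be compact and let $R>0$.
    On the set of $\mu\in\sM(K_1\times K_2)$ that have rank at most $k$ and satisfy $\|\mu\|\le R$, the operator $V$ is a weak$^*$ homeomorphism onto its image.
\end{theorem}

The proof appears in Section~\ref{sec:proofs-topology}.

\section{Related Work}

The argument has precedents in two areas, the theory of projections and algebraic coding theory.
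The results in this section are recalled for attribution and comparison, and none is used in the proofs.

\subsection{Identification from Projections}

The closest work is \cite{v26}, which supplies the statements, the directions \eqref{eqn:directions}, and the use of a geometric grid.
It also shows that $2k-1$ directions never suffice, that some sets of $2k$ directions fail, and that faster-than-polynomial decay cannot replace exponential moments \cite[Section~7]{v26}.
The use of analyticity to rule out vanishing on infinitely many lines is classical; it goes back to R\'enyi \cite{renyi52}, with extensions in \cite{gilbert55,cfr07}.
The case needed here is proved directly.

\subsection{Low-Rank Matrix Recovery and Codes}

Theorem~\ref{thm:main} has an earlier counterpart for polynomials.
Forbes and Shpilka \cite[Theorem~5.1]{fs12} proved that a nonzero polynomial $\sum_{i=1}^r f_i(x)g_i(y)$ cannot vanish identically on all of the lines $y=q^mx$, $0\le m<r$, provided $q$ has sufficiently large multiplicative order.
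Their proof rests on a rank-preservation lemma refining one of Gabizon and Raz \cite{gr08}.
That lemma plays the role of Step~2 in the introduction, and it is proved by identifying the leading coefficient of a determinant through a Vandermonde determinant.

Roth \cite{roth91} constructed spaces of matrices of large rank by placing codewords along the diagonals; see also \cite{cmw08}.
There a triangular submatrix is extracted from the outermost nonzero diagonal, and a separate argument, typically with Vandermonde matrices, guarantees enough nonzero entries on that diagonal.
Adapting this method to measures would involve a moment expansion and moment determinacy in addition to both of those steps.
The present proof needs only the triangular step.
It uses values of the transform instead of coefficients, so the diagonal consists of values of a single analytic function and is nonzero automatically.

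The triangular device itself is borrowed from the theory of cyclic codes.
A run of zeros followed by a nonzero term makes the shifts of a sequence linearly independent, and this is one way to prove the BCH bound \cite{vlw86,ms88}.
Rank-metric versions of such shifting bounds appear in \cite{mp15}.
Proposition~\ref{prop:triangular} below may be read as a BCH bound for measures, with dilations in place of cyclic shifts.

\section{Proof of Injectivity}\label{sec:proofs-injectivity}

\subsection{Fourier Transform Preliminaries}

For $\nu\in\sM(\R^d)$, let $\widehat\nu(\xi)\triangleq\int e^{\im\langle\xi,z\rangle}\,d\nu(z)$.
This function is continuous on $\R^d$, and by the uniqueness theorem it vanishes identically only if $\nu=0$ \cite[Section~3.8]{bogachev07}.
A change of variables and Fubini's theorem give, for $\nu\in\sM(\R^2)$ and $\alpha,\beta\in\sM(\R)$,
\begin{equation}\label{eqn:fourier}
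    \widehat{\pi_v\#\nu}(t)=\widehat\nu(tv),
    \qquad
    \widehat{\alpha\times\beta}(x,y)=\widehat\alpha(x)\,\widehat\beta(y).
\end{equation}
The tail condition enters only through the following standard fact.

\begin{lemma}\label{lem:zeros}
    Let $\nu\in\sMexp(\R^2)$ and $u,v\in\R^2$.
    The function $t\mapsto\widehat\nu(u+tv)$ is either identically zero on $\R$ or nonzero for all sufficiently small $t\ne0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:zeros}]
    Choose $\varepsilon>0$ so that $e^{\varepsilon\langle v,z\rangle}+e^{-\varepsilon\langle v,z\rangle}$ is $|\nu|$-integrable.
    This function dominates the integrand of $\int e^{\im\langle u,z\rangle+\im t\langle v,z\rangle}\,d\nu(z)$ for all complex $t$ with $|\operatorname{Im}t|<\varepsilon$.
    On that strip the integral is therefore continuous in $t$, and holomorphic by the theorems of Fubini and Morera.
    Its zeros are isolated unless it vanishes identically.
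\end{proof}

\subsection{A Triangular Matrix and Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:positive}}

A \emph{sample matrix} of $\nu\in\sM(\R^2)$ is a finite matrix of the form $[\widehat\nu(x_r,y_s)]_{r,s}$, where the $x_r$ and $y_s$ are real numbers.

\begin{proposition}\label{prop:triangular}
    If $\nu\in\sMexp(\R^2)$ is nonzero and $V(\nu)=0$, then $\nu$ has a sample matrix of rank $2k+1$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:triangular}]
    The vectors \eqref{eqn:directions} have slopes $a^mb_2/b_1$ for $-k\le m\le k-1$.
    In order of decreasing absolute value, these slopes are $c,cq,\ldots,cq^{2k-1}$, where $c\ne0$ and $q\in\{a,1/a\}$ satisfies $0<|q|<1$.
    Define
    \[
        h_m(t)\triangleq\widehat\nu(t,cq^mt),\qquad m=0,1,2,\ldots.
    \]
    By \eqref{eqn:fourier} and $V(\nu)=0$, the functions $h_0,\ldots,h_{2k-1}$ vanish identically.

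    Since $\widehat\nu$ is continuous and not identically zero, there is an $x\ne0$ with $\widehat\nu(x,\cdot)\not\equiv0$.
    The numbers $cq^mx$ are nonzero and tend to $0$, so Lemma~\ref{lem:zeros} gives $h_m(x)\ne0$ for large $m$.
    Let $n$ be the least index with $h_n\not\equiv0$; then $n\ge2k$.
    By Lemma~\ref{lem:zeros} again, any sufficiently small $t\ne0$ satisfies $h_n(q^rt)\ne0$ for all integers $r\ge0$.

    Fix such a $t$. For $0\le r,s\le2k$, one has $n+s-r\ge0$ and
    \[
        \widehat\nu(q^rt,\,cq^{n+s}t)=h_{n+s-r}(q^rt).
    \]
    By the minimality of $n$, this is zero whenever $r>s$. Hence
    \[
        \bigl[\widehat\nu(q^rt,\,cq^{n+s}t)\bigr]_{r,s=0}^{2k}
        =
        \begin{bmatrix}
            h_n(t) & * & \cdots & *\\
            0 & h_n(qt) & \cdots & *\\
            \vdots & \ddots & \ddots & \vdots\\
            0 & \cdots & 0 & h_n(q^{2k}t)
        \end{bmatrix}.
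    \]
    No diagonal entry is zero, so this sample matrix has rank $2k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $\nu=\mu-\mu'$, so that $V(\nu)=0$.
    If $\alpha,\beta\in\sMexp(\R)$, then $\alpha\times\beta\in\sMexp(\R^2)$, by Tonelli's theorem and $|\alpha\times\beta|=|\alpha|\times|\beta|$.
    Thus $\nu\in\sMexp(\R^2)$.
    By \eqref{eqn:fourier}, a sample matrix of a product measure is a column times a row.
    Since $\nu$ is a sum of $2k$ product measures, its sample matrices have rank at most $2k$.
    Proposition~\ref{prop:triangular} forces $\nu=0$.
\end{proof}

This completes the proof of the main theorem.
The tails of the factors were used only to place $\mu-\mu'$ in $\sMexp(\R^2)$, which leads directly to the corollary.

\begin{proof}[Proof of Corollary~\ref{cor:positive}]
    As before, $\mu\in\sMexp(\R^2)$, so it remains to check that $\mu'\in\sMexp(\R^2)$.
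    Let $v,w$ be two of the vectors \eqref{eqn:directions}.
    They have different slopes and thus span $\R^2$.
    The Cauchy--Schwarz inequality gives
    \[
        \left(\int e^{\langle sv+tw,z\rangle}\,d\mu'(z)\right)^2
        \le
        \int e^{2s\langle v,z\rangle}\,d\mu'(z)\int e^{2t\langle w,z\rangle}\,d\mu'(z).
    \]
    Because $V(\mu')=V(\mu)$, the right-hand side is unchanged when $\mu'$ is replaced by $\mu$.
    It is therefore finite for all small $s$ and $t$.
\end{proof}

\section{Proof of the Topological Result}\label{sec:proofs-topology}

As in \cite[Section~10]{v26}, Theorem~\ref{thm:homeo} is deduced from injectivity by compactness.
There, compactness comes from showing that the measures of rank at most $k$ form a weak$^*$ closed set, using tensor products of Banach spaces, the approximation property, and a determinant criterion building on \cite{petitjean25}.
Proposition~\ref{prop:triangular} does not require a representation of the form \eqref{eqn:model}, so here the determinants alone suffice.

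\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
    Let $K=K_1\times K_2$, and let $D$ be the set of $\mu\in\sM(K)$ with $\|\mu\|\le R$ whose sample matrices all have rank at most $k$.
    By \eqref{eqn:fourier}, $D$ contains the set in the theorem.
    Each map $\mu\mapsto\widehat\mu(x,y)$ is weak$^*$ continuous on $\sM(K)$, and the rank condition is the vanishing of all minors of order $k+1$.
    Hence $D$ is a weak$^*$ closed subset of a closed ball, and is compact by the Banach--Alaoglu theorem.
    The difference of two elements of $D$ lies in $\sMexp(\R^2)$ and has sample matrices of rank at most $2k$, so $V$ is injective on $D$ by Proposition~\ref{prop:triangular}.
    It is weak$^*$ continuous because $\int f\,d(\pi_v\#\mu)=\int_K f\circ\pi_v\,d\mu$ for $f\in C_0(\R)$.
    A continuous injection of a compact space into a Hausdorff space is a homeomorphism onto its image, and so is its restriction to any subset.
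\end{proof}

\end{document}
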